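# Polar duality on the isotropic cone of $O(p,q)$ and on symmetric $R$-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the symmetric $R$-spaces on which the Blaschke–Santaló inequality holds. They are exactly those whose standard embedding is given by first eigenfunctions of the Laplacian. The real projective space gives the classical inequality for symmetric convex bodies. On the isotropic cone of $O(p,q)$ the inequality holds if and only if $|p-q|\le 2$, and we find all cases of equality there. A transport-entropy inequality with optimal constant follows on every space of the list. The proof applies the Phragmén–Lindelöf principle to the Knapp–Stein intertwining operator, whose eigenvalues turn out to be finite Blaschke products.

**Contents**

§1. Introduction
§2. Symmetric $R$-spaces and conformal group
§3. Knapp–Stein operator and Blaschke products
§4. Volume product and the Phragmén–Lindelöf principle
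§5. Transport inequality and the first eigenvalue
§6. Explicit results on the cone of $O(p,q)$

## §1. Introduction

**1.1.** This paper is about polarity on the cone
$$\Xi=\{(x,y)\in\mathbb R^p\times\mathbb R^q:\ |x|=|y|\ne0\}$$
with respect to the form $[(x,y),(x',y')]=x\cdot x'-y\cdot y'$, and about its analogues for other simple Lie groups. We assume $p\ge q\ge2$ and $n:=p+q-2\ge3$.

Complex powers of $|[u,v]|$ are kernels of Knapp–Stein intertwining operators for $O(p,q)$. Kobayashi and Ørsted [6] identified one Knapp–Stein kernel with the Green function of the ultrahyperbolic equation, and obtained from it the inner product of the minimal representation. Here we use the whole family at once, as a holomorphic function of the parameter, to prove sharp geometric inequalities.

**1.2.** The Blaschke–Santaló inequality [16] implies that $\operatorname{vol}(A)\operatorname{vol}(B)$, for sets $A,B\subset\mathbb R^m$ with $|u\cdot v|\le1$ on $A\times B$, is largest for a pair of balls. The same question makes sense on $\Xi$. This cone carries the $O(p,q)$-invariant measure $\varrho^{n-1}d\varrho\,du$ in polar coordinates over $S^{p-1}\times S^{q-1}$. The role of the ball is played by
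$$D=\{(x,y)\in\Xi:|x|\le1\},$$
on which $|[u,v]|\le2$.

**Theorem 1.2.** *Let $A,B\subset\Xi$ be Borel sets of positive measure with $|[u,v]|\le2$ for all $u\in A$, $v\in B$.*

1) *If $p-q\le2$, then*
$$\operatorname{vol}(A)\operatorname{vol}(B)\le\operatorname{vol}(D)^2.\tag{1.2.1}$$
*Equality holds if and only if $A=c\,gD$ and $B=c^{-1}gD$ up to null sets, for some $c>0$ and $g\in O(p,q)$.*

2) *If $p-q\ge3$, then (1.2.1) fails for some $A,B$. It becomes true after multiplying the right side by*
$$\prod_{0\le l<(p-q-2)/4}\Big(\frac{p-2-2l}{q+2l}\Big)^2 .$$

The factors in 2) come from poles of the normalized Knapp–Stein operator. When $p-q$ is a positive multiple of $4$, one of the residues is the minimal representation (see §6.4).

**1.3.** Theorem 1.2 is one case of a classification. Let $G$ be a simple Lie group and $P$ a proper parabolic subgroup with abelian nilradical. The space $X=G/P$ is called a *symmetric $R$-space*. It is a compact Riemannian symmetric space, and it has a standard embedding into the Euclidean space $\mathfrak p$ of a Cartan decomposition.

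We normalize the metric so that the linear functions on $\mathfrak p$ have eigenvalue $1$ for the non-negative Laplacian $\Delta$ of $X$. We write $dx$ for the Riemannian measure of total mass $1$.

There is a canonical kernel $k:X\times X\to[0,1]$, defined in §2.2. Here are some examples, where $\vartheta_j$ are the principal angles between two subspaces.

| $X$ | $k$ |
|---|---|
| $\mathbb P^{m-1}(\mathbb R)$ | $\lvert x\cdot y\rvert^m$ |
| $(S^{p-1}\times S^{q-1})/\pm1$ | $\lvert u\cdot v/2\rvert^n$ |
| $Gr_r(\mathbb F^m)$, $\mathbb F=\mathbb R,\mathbb C,\mathbb H$ | $(\prod\cos\vartheta_j)^{m\dim_{\mathbb R}\mathbb F}$ |
| Lagrangian subspaces of $\mathbb R^{2m}$ | $(\prod\cos\vartheta_j)^{m+1}$ |
| $U(m)$ | $\lvert\det\frac{x+y}2\rvert^{2m}$ |

We call Borel functions $f,h:X\to[0,\infty)$ a *polar pair* if
$$f(x)\,h(y)\,k(x,y)\le1\qquad\text{for all }x,y\in X.\tag{1.3.1}$$
On $\mathbb P^{m-1}(\mathbb R)$, the $m$-th powers of the radial functions of a symmetric convex body and of its polar body form such a pair.

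**1.4.** Our main result is the following. We write $W_2$ for the quadratic Wasserstein distance and $H(\mu)$ for the entropy of $\mu$ relative to $dx$.

**Theorem 1.4.** *The following conditions on a symmetric $R$-space $X$ are equivalent.*

i) *Every polar pair satisfies*
$$\int_Xf\,dx\int_Xh\,dx\le1 .$$

ii) *All probability measures $\mu,\mu'$ on $X$ satisfy*
$$W_2(\mu,\mu')^2\le4\big(H(\mu)+H(\mu')\big).$$

iii) *The smallest positive eigenvalue of $\Delta$ is $1$.*

iv) *$X$ is not one of the spaces*
$$(S^{p-1}\times S^{q-1})/\pm1\ \ (q\ge2,\ p-q\ge3),\qquad U(2r)/Sp(r)\ \ (r\ge3),\qquad U(1)\cdot E_6/F_4 .$$

*When these conditions hold, the constants in* i) *and* ii) *are optimal.*

Condition iii) is the linearization of i) at $f=h=1$. Thus the theorem says that the constant pair is a global maximizer as soon as it is infinitesimally stable.

The constant in ii) cannot be obtained from the Bakry–Émery bound. That bound gives $4/R$ when $\operatorname{Ric}\ge R>0$, and $R<1$ by the Lichnerowicz estimate.

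**1.5.** Let us indicate how this relates to earlier work.

In $\mathbb R^m$, Bianchi and Kelly [2] proved the Blaschke–Santaló inequality by Fourier analysis, and Nakamura and Tsuji [11] by heat flow. Its link with symmetrized transport inequalities is due to Fathi [5] for the Gaussian measure and to Kolesnikov [7] on the sphere. Milman and Yehudayoff [9] proved a different extension to Grassmannians, which concerns the projections of one convex body.

The list in iv) is known in another context. By Oh [12], condition iii) expresses the Hamiltonian stability of $X$ as a Lagrangian submanifold of its complexification; see Amarzaya and Ohnita [1] for the list. The new assertion is that iii) implies i) and ii).

The eigenvalues of the Knapp–Stein operator are also known [4], [10], [14], [15], [17]. On Grassmannians this operator is the $\mathrm{Cos}^\lambda$-transform [13]. We rederive the eigenvalues by the spectrum generating method of Branson, Ólafsson and Ørsted [4]. Pairing an analytic family of operators with complex powers of two functions is the device of Stein's interpolation theorem. In our argument the strip becomes a half-plane, and polarity replaces the estimate on the second boundary line.

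**1.6.** Some natural questions are not settled here. We classify the extremal pairs only for $O(p,q)$, and we do not find the best constant on the spaces excluded in iv). The method also does not give the sharp $L^p$ (Strichartz) constant of the minimal representation itself.

The plan is as follows. Section 2 defines $k$ and records its basic properties. Section 3 shows that, under iv), the normalized Knapp–Stein operator is a contraction of $L^2(X)$ on a half-plane of parameters. Section 4 deduces i). Section 5 proves i) ⇒ ii) ⇒ iii) ⇒ iv), and Section 6 proves Theorem 1.2.

## §2. Symmetric $R$-spaces and conformal group

**2.1.** In this section we fix notation and describe the action of $G$ on densities.

Let $\mathfrak g=\mathfrak k+\mathfrak p$ be a real simple Lie algebra, with Cartan involution $\theta$ and Killing form $B_{\mathfrak g}$. Let $G\supset K$ be the connected adjoint group and its maximal compact subgroup. We equip $\mathfrak g$ with the inner product
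$$\langle Y,Z\rangle=-\tfrac12B_{\mathfrak g}(Y,\theta Z).$$

Suppose that $0\neq E\in\mathfrak p$ defines a grading $\mathfrak g=\mathfrak g_{-1}+\mathfrak g_0+\mathfrak g_1$ by eigenspaces of $\operatorname{ad}E$. Let $P$ be the normalizer of $\mathfrak g_1$. Then
$$X=G/P\simeq K\cdot E\subset\mathfrak p,$$
and we give $X$ the induced metric, with distance $d$. We put $n=\dim X=\dim\mathfrak g_1$.

Let $J_g$ be the Jacobian of $g\in G$ with respect to $dx$. For $z\in\mathbb C$ we define a representation on $C^\infty(X)$ by
$$\varpi_z(g^{-1})\phi=J_g^{\,z}\cdot\phi\circ g .$$

**2.2.** For $x=gP$, let $\xi_x\in\Lambda^n\mathfrak g$ be a unit vector spanning $\Lambda^n(g\cdot\mathfrak g_1)$. It is unique up to sign. We set
$$k(x,y)=|\langle\xi_x,\xi_y\rangle| .$$
The kernel $k$ is continuous and symmetric, and $0\le k\le1=k(x,x)$. Since $k^2$ is real analytic, $k(\cdot,y)>0$ almost everywhere for each $y$.

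**Lemma 2.2.** $k(gx,\theta(g)y)=J_g(x)\,J_{\theta(g)}(y)\,k(x,y)$ *for all $g\in G$.*

*Proof.* We have
$$J_g(x)=|g\xi_x|^{-1}.\tag{2.2.1}$$
Indeed, as $G=KP$, it suffices to take $x=E$ and $g\in P$. In that case (2.2.1) holds because $\mathfrak g_1$ is the cotangent space at $E$. Now use $\langle g\xi,\theta(g)\eta\rangle=\langle\xi,\eta\rangle$. ∎

Hence $(f,h)\mapsto(\varpi_1(g)f,\varpi_1(\theta g)h)$ preserves polar pairs and both integrals. In particular, each pair $(J_g,J_{\theta(g)})$ gives equality in Theorem 1.4 i).

**2.3.** For $Y\in\mathfrak p$ we put $\omega_Y(x)=\langle Y,x\rangle$. We use the same letter for multiplication by this function.

**Lemma 2.3.** *We have $\Delta\omega_Y=\omega_Y$, and*
$$\frac d{d\varepsilon}\Big|_{\varepsilon=0}\varpi_z(\exp(-\varepsilon Y))=-\tfrac12[\Delta,\omega_Y]+(\tfrac12-z)\,\omega_Y .$$

*Proof.* By $K$-equivariance we may compute at the point $E$. Write $Y=Y_{-1}+Y_0+Y_1$. Modulo $\mathfrak g_0+\mathfrak g_1$, the element $Y$ equals $Y_{-1}-Y_1\in\mathfrak k$. So the vector field of $Y$ has the value $[Y_{-1}-Y_1,E]=Y_{-1}+Y_1$, which is the tangential part of $Y$. This vector field is therefore $\nabla\omega_Y$.

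By (2.2.1), its divergence at $E$ is
$$-\operatorname{tr}(\operatorname{ad}Y_0|_{\mathfrak g_1})=-\tfrac12B_{\mathfrak g}(Y,E)=-\omega_Y(E).$$
Hence $\Delta\omega_Y=\omega_Y$, and the derivative in question is $\phi\mapsto\nabla\omega_Y\cdot\nabla\phi-z\,\omega_Y\phi$. Finally, $[\Delta,\omega_Y]\phi=\omega_Y\phi-2\nabla\omega_Y\cdot\nabla\phi$. ∎

**2.4.** We recall the maximal flats of $X$ (see [8]). Let $r$ be the rank of $X$. There are mutually commuting $\mathfrak{sl}_2$-triples $(H_j,N_j,-\theta N_j)$, $1\le j\le r$, with $N_j\in\mathfrak g_1$, such that every pair of points of $X$ is $K$-conjugate to
$$\Big(E,\ \exp\big(\textstyle\sum_j\vartheta_j(N_j+\theta N_j)\big)\cdot E\Big),\qquad|\vartheta_j|\le\tfrac\pi2 .\tag{2.4.1}$$

**Lemma 2.4.** $k(x,y)\le\exp(-d(x,y)^2/4)$.

*Proof.* The vector $\xi_E$ is a highest weight vector for each triple, of weight $w_j=\frac12B_{\mathfrak g}(H_j,E)=|N_j|^2$. For the pair (2.4.1) we therefore get
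$$k=\prod_j\cos^{w_j}\vartheta_j\le\exp\Big(-\frac12\sum_jw_j\vartheta_j^2\Big).$$
The vectors $[N_j+\theta N_j,E]=\theta N_j-N_j$ are orthogonal and have squared length $2w_j$. Hence $d^2\le2\sum_jw_j\vartheta_j^2$. ∎

## §3. Knapp–Stein operator and Blaschke products

**3.1.** In this section we diagonalize the operator with kernel $k^t$. We use the following known description of $L^2(X)$. See [14] for Shilov boundaries of tube domains, [15] and [17] for the other cases where $P$ is conjugate to its opposite, and [10] for the remaining ones.

**Fact 3.1.** *There are a set $\Lambda\subset\mathbb Z^r$, a vector $\rho\in\mathbb R^r$, and a decomposition $L^2(X)=\bigoplus_{\mathbf m\in\Lambda}V_{\mathbf m}$ into inequivalent irreducible $K$-modules, with $V_0=\mathbb C$, such that:*

1) *$\Delta$ acts on $V_{\mathbf m}$ by the scalar*
$$\kappa_{\mathbf m}=\frac{\sum_jm_j(m_j+2\rho_j)}{1+2\rho_1}.$$

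2) *If $\mathbf m$ and $\mathbf m'=\mathbf m\pm e_j$ both lie in $\Lambda$, then some $\omega_YV_{\mathbf m}$ has a non-zero projection to $V_{\mathbf m'}$.*

3) *One of the following cases holds.*

- (A) *$\Lambda=\{m_1\ge\dots\ge m_r\}$ and $2\rho_j=\frac\delta2(r+1-2j)$. Here $X$ is $U(r)/O(r)$, $U(r)$, $U(2r)/Sp(r)$ with $r\ge3$, or $U(1)\cdot E_6/F_4$ with $r=3$, and $\delta=1,2,4,8$ respectively.*
- (B) *$\Lambda=\{m_1\ge\dots\ge m_r\ge0\}$ and all $\rho_j\ge0$.*
- (D) *$\Lambda=\{m_1\ge\dots\ge m_{r-1}\ge|m_r|\}$, all $\rho_j\ge0$, and $\rho_r=0$.*
- (Q) *$X=(S^{p-1}\times S^{q-1})/\pm1$ with $p\ge q\ge2$, $\Lambda=\{m_1\ge|m_2|\}$, and $\rho=(\frac{p+q-4}4,\frac{p-q}4)$.*

In case (Q) we enlarge $K$ to $O(p)\times O(q)$, which also preserves $k$. Then
$$V_{\mathbf m}=\mathcal H^{m_1+m_2}(\mathbb R^p)\otimes\mathcal H^{m_1-m_2}(\mathbb R^q),\tag{3.1.1}$$
and Fact 3.1 is the classical theory of spherical harmonics.

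**3.2.** For real $t>0$ we put
$$A_t\phi(y)=\int_Xk(x,y)^t\phi(x)\,dx,\qquad c(t)=A_t1>0 .$$
By Lemma 2.2,
$$A_t\circ\varpi_{1+t}(g)=\varpi_{-t}(\theta g)\circ A_t .\tag{3.2.1}$$
Thus $A_t$ is a Knapp–Stein operator. It commutes with $K$, so $c(t)^{-1}A_t$ acts on $V_{\mathbf m}$ by a scalar. We denote this scalar by $\lambda_{\mathbf m}(s)$, where $s=t+\frac12$.

Let $N=2(1+2\rho_1)$. To $\mathbf m\in\Lambda$ we attach the finite list of real numbers
$$\gamma_{j,l}=2l+1+2\rho_j\operatorname{sgn}m_j\qquad(1\le j\le r,\ \ 0\le l<|m_j|).$$

**Lemma 3.2.** *For $s>\frac12$,*
$$\lambda_{\mathbf m}(s)=\prod_{j,l}\frac{Ns-\gamma_{j,l}}{Ns+\gamma_{j,l}} .\tag{3.2.2}$$

*Proof.* We differentiate (3.2.1) in the direction $Y\in\mathfrak p$. By Lemma 2.3 and $\theta Y=-Y$,
$$A_t\big(s\,\omega_Y+\tfrac12[\Delta,\omega_Y]\big)=\big(s\,\omega_Y-\tfrac12[\Delta,\omega_Y]\big)A_t .$$
For neighbours $\mathbf m,\mathbf m'$ as in Fact 3.1 (2), this gives
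$$\lambda_{\mathbf m'}(s)\,(2s+\kappa_{\mathbf m'}-\kappa_{\mathbf m})=\lambda_{\mathbf m}(s)\,(2s-\kappa_{\mathbf m'}+\kappa_{\mathbf m}).$$

We can walk from $0$ to $\mathbf m$ inside $\Lambda$ by unit steps. First raise the coordinates with $m_j>0$, from left to right. Then lower those with $m_j<0$, from right to left. The increments of $\kappa$ along this walk are the numbers $2\gamma_{j,l}/N$. ∎

From now on $\lambda_{\mathbf m}$ denotes the rational function (3.2.2).

**3.3.** A factor of (3.2.2) with $\gamma_{j,l}\ge0$ has modulus at most $1$ for $\operatorname{Re}s\ge0$. So only the negative $\gamma_{j,l}$ need attention.

**Proposition 3.3.** *Suppose that $X$ satisfies condition* iv) *of Theorem 1.4. Then every $\lambda_{\mathbf m}$ is holomorphic on $\operatorname{Re}s\ge0$ and satisfies $|\lambda_{\mathbf m}(s)|\le1$ there.*

*Proof.* In cases (B) and (D) all $\gamma_{j,l}$ are positive. In case (Q) we have $\gamma_{j,l}\ge1-\frac{p-q}2\ge0$.

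There remains case (A) with $\delta=1$ or $2$, where negative values can occur. We show that they cancel. Suppose that $m_j>0$ and
$$\gamma_{j,l}=2l+1+\tfrac\delta2(r+1-2j)<0 .$$
Put
$$j'=r+1-j+\frac{4l+2}\delta .$$
This is a positive integer, and
$$2l+1+\tfrac\delta2(r+1-2j')=-\gamma_{j,l}>0 .$$
It follows that $j'<j$, so $m_{j'}\ge m_j>l$. Thus $(j',l)$ occurs in the product, and its factor is the reciprocal of the factor of $(j,l)$.

The map $(j,l)\mapsto(j',l)$ is injective, so all negative $\gamma_{j,l}$ with $m_j>0$ cancel. Those with $m_j<0$ are treated in the same way, after replacing $j$ by $r+1-j$. ∎

## §4. Volume product and the Phragmén–Lindelöf principle

**4.1.** In this section we prove iv) ⇒ i). Let $(f,h)$ be a polar pair. We may assume that neither function vanishes almost everywhere. Define $f^\circ$ by
$$\frac1{f^\circ(y)}=\sup_xf(x)k(x,y).$$

The supremum is lower semicontinuous in $y$. It is everywhere positive, because $k(\cdot,y)>0$ almost everywhere. Hence $f^\circ$ is bounded, and so is $h\le f^\circ$. By symmetry $f$ is bounded. Since $k$ is uniformly continuous, it follows that $f^\circ$ is continuous and strictly positive.

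The same holds for $f^{\circ\circ}\ge f$, and $(f^{\circ\circ},f^\circ)$ is a polar pair. So we may assume that $f$ and $h$ are continuous and strictly positive.

**4.2.** Let $\Pi_{\mathbf m}$ be the orthogonal projection onto $V_{\mathbf m}$, and put $\mathcal V=\int f\,dx\int h\,dx$. For $\operatorname{Re}s\ge0$ we define
$$\Theta(s)=\sum_{\mathbf m\in\Lambda}\lambda_{\mathbf m}(s)\int_X\Pi_{\mathbf m}\big(f^{\frac12+s}\big)\,h^{\frac12+s}\,dx .\tag{4.2.1}$$
The powers of $f$ and $h$ are entire $L^2(X)$-valued functions of $s$. By Proposition 3.3 the series converges locally uniformly. Hence $\Theta$ is continuous on the closed half-plane and holomorphic inside.

**Lemma 4.2.** *Under condition* iv) *we have:*

1) *$|\Theta(s)|\le Ce^{C\operatorname{Re}s}$ for some $C>0$.*

2) *$|\Theta(s)|\le\sqrt{\mathcal V}$ if $\operatorname{Re}s=0$.*

3) *$\Theta(\frac12)=\mathcal V$.*

4) *For each $\varepsilon>0$, the function $e^{-\varepsilon s}\Theta(s)$ is bounded on the positive real axis.*

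*Proof.* Proposition 3.3 and the Cauchy–Schwarz inequality give
$$|\Theta(s)|\le\|f^{\frac12+s}\|_{L^2}\,\|h^{\frac12+s}\|_{L^2}.$$
This proves 1) and 2).

For real $s=t+\frac12>\frac12$, the definition of $\lambda_{\mathbf m}$ gives
$$\Theta(s)=\frac1{c(t)}\iint\big(f(x)h(y)k(x,y)\big)^t\,f(x)h(y)\,dx\,dy .\tag{4.2.2}$$
Letting $t\downarrow0$ we obtain 3).

By (1.3.1) and (4.2.2), $0\le\Theta(s)\le\mathcal V/c(t)$. Moreover $c(t)^{1/t}\to\max k=1$ as $t\to\infty$. This proves 4). ∎

**4.3.** *Proof of* iv) ⇒ i). Fix $\varepsilon>0$. The function $e^{-\varepsilon s}\Theta(s)$ has exponential type, and it is bounded on the imaginary axis and on the positive real axis. The Phragmén–Lindelöf principle, applied in the first and fourth quadrants, shows that it is bounded on the whole half-plane. Its modulus is therefore at most its supremum on the imaginary axis.

Letting $\varepsilon\downarrow0$, we get
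$$|\Theta(s)|\le\sqrt{\mathcal V}\qquad(\operatorname{Re}s\ge0).\tag{4.3.1}$$
At $s=\frac12$ this reads $\mathcal V\le\sqrt{\mathcal V}$. Hence $\mathcal V\le1$. ∎

**4.4.** The same argument gives a functional equation for extremal pairs.

**Proposition 4.4.** *Assume* iv). *If a continuous, strictly positive polar pair has $\mathcal V=1$, rescale it so that $\int f\,dx=\int h\,dx=1$. Then*
$$\lambda_{\mathbf m}(s)\,\Pi_{\mathbf m}\big(f^{\frac12+s}\big)=\Pi_{\mathbf m}\big(h^{\frac12-s}\big)\tag{4.4.1}$$
*for every $\mathbf m$, as meromorphic functions of $s\in\mathbb C$.*

*Proof.* By (4.3.1) and the maximum principle, $\Theta\equiv1$. For imaginary $s$ we thus have equality in the Cauchy–Schwarz inequality used in Lemma 4.2. This means
$$\sum_{\mathbf m}\lambda_{\mathbf m}(s)\,\Pi_{\mathbf m}\big(f^{\frac12+s}\big)=\overline{h^{\frac12+s}}=h^{\frac12-s}.$$
Apply $\Pi_{\mathbf m}$ and continue analytically. ∎

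## §5. Transport inequality and the first eigenvalue

**5.1.** We now close the circle of implications in Theorem 1.4. The arguments of this section are the standard duality and linearization; compare [3] and [5].

*Proof of* i) ⇒ ii). Let $\phi,\chi$ be continuous functions with
$$\phi(x)+\chi(y)\le\tfrac14d(x,y)^2.\tag{5.1.1}$$
By Lemma 2.4, $(e^\phi,e^\chi)$ is a polar pair. So i) gives
$$\log\int e^\phi\,dx+\log\int e^\chi\,dx\le0 .\tag{5.1.2}$$
The Gibbs inequality $\int\phi\,d\mu\le H(\mu)+\log\int e^\phi dx$ now yields
$$\int\phi\,d\mu+\int\chi\,d\mu'\le H(\mu)+H(\mu').$$
By Kantorovich duality, the supremum of the left side over all such $\phi,\chi$ is $\frac14W_2(\mu,\mu')^2$. ∎

**5.2.** *Proof of* ii) ⇒ iii). Given (5.1.1), take $\mu$ and $\mu'$ proportional to $e^\phi dx$ and $e^\chi dx$. The Gibbs inequalities are then equalities, so ii) implies (5.1.2).

Let $u$ be a smooth real function of mean zero. We apply (5.1.2) to $\phi=\varepsilon u$ and
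$$\chi(y)=\min_x\big(\tfrac14d(x,y)^2-\varepsilon u(x)\big).$$
The minimum is attained at distance $O(\varepsilon)$ from $y$. Taylor's formula in normal coordinates gives, uniformly in $y$,
$$\chi=-\varepsilon u-\varepsilon^2|\nabla u|^2+O(\varepsilon^3).$$
The terms of order $\varepsilon^2$ in (5.1.2) then give
$$\int u^2dx\le\int|\nabla u|^2dx .$$
So every positive eigenvalue of $\Delta$ is at least $1$. The value $1$ occurs by Lemma 2.3. ∎

If ii) holds with a constant $C$ in place of $4$, the same computation bounds the positive eigenvalues below by $4/C$. Hence the constant $4$ is optimal.

**5.3.** *Proof of* iii) ⇒ iv). On each excluded space we exhibit an eigenvalue in $(0,1)$. In case (Q) with $p-q\ge3$,
$$\kappa_{(1,-1)}=\frac{2q}{p+q-2}<1 .$$
In case (A) with $\delta=4$ or $8$,
$$\kappa_{(1,\dots,1)}=\frac r{1+\frac\delta2(r-1)}<1 .$$
This completes the proof of Theorem 1.4. ∎

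## §6. Explicit results on the cone of $O(p,q)$

**6.1.** This section proves Theorem 1.2. We are in case (Q), so $N=n$. We regard functions on $X$ as even functions on $M=S^{p-1}\times S^{q-1}$. The kernel is
$$k(u,v)=|u\cdot v/2|^n,$$
with the Euclidean scalar product. Indeed, $J_g(u)=(|gu|/|u|)^{-n}$, so both sides satisfy Lemma 2.2. They agree on the diagonal, whose translates by the pairs $(g,\theta g)$ are dense in $X\times X$.

Put $I(x,y)=(x,-y)$, so that $[u,v]=u\cdot Iv$. Let $A,B$ be as in Theorem 1.2. Having positive measure, each spans $\mathbb R^{p+q}$, and hence both are bounded. We may enlarge $B$ to
$$A^\circ=\{v\in\Xi:\ |[u,v]|\le2\text{ for all }u\in A\},$$
and then $A$ to $A^{\circ\circ}$. These sets are symmetric and star-shaped, with continuous positive radial functions over $M$.

Write $f^{1/n}$ and $h^{1/n}$ for the radial functions of $A$ and $IB$. Then $(f,h)$ is a polar pair, and
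$$\operatorname{vol}(A)\operatorname{vol}(B)=\mathcal V\cdot\operatorname{vol}(D)^2 .$$
Conversely, every polar pair defines such sets. So Theorem 1.4 gives (1.2.1) for $p-q\le2$, and its failure for $p-q\ge3$.

**6.2.** *The bound for $p-q\ge3$.* The negative numbers among the $\gamma_{j,l}$ are of the form $-ns_l$, where
$$s_l=\frac1n\Big(\frac{p-q}2-1-2l\Big)\in\big(0,\tfrac12\big),\qquad0\le l<\frac{p-q-2}4 .$$
Each occurs at most once for a given $\mathbf m$. Put
$$b(s)=\prod_l\frac{s-s_l}{s+s_l}.$$
Then every $b\lambda_{\mathbf m}$ is holomorphic and bounded by $1$ on $\operatorname{Re}s\ge0$.

The proof in §§4.2–4.3 applies with $b\lambda_{\mathbf m}$ in place of $\lambda_{\mathbf m}$. It gives $b(\frac12)\mathcal V\le\sqrt{\mathcal V}$, that is,
$$\mathcal V\le b(\tfrac12)^{-2}=\prod_l\Big(\frac{p-2-2l}{q+2l}\Big)^2 .$$

**6.3.** *Equality for $p-q\le2$.* Suppose that $\mathcal V=1$, so that the enlargements in §6.1 added only null sets. We normalize as in Proposition 4.4, put $\nu=\frac{n-2}2>0$, and use (4.4.1) at two values of $s$.

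First take $s=\frac12+\frac2n$. The kernel $k^{2/n}$ is $(u\cdot v)^2/4$, so $h^{-2/n}$ is the restriction of a quadratic form to $M$. By symmetry,
$$f^{-2/n}=R|_M$$
for a quadratic form $R$ which is positive on $\Xi$.

By Finsler's lemma, we can add a multiple of $[u,u]$ to make $R$ positive definite. After moving $A$ and $B$ by an element of $O(p,q)$, we may therefore assume that
$$R=\sum_i\alpha_ix_i^2+\sum_j\beta_jy_j^2,\qquad\alpha_i,\beta_j>0 .$$

Next take $s=-\frac1n$, where the Knapp–Stein operator becomes the Yamabe operator. Let $\Box$ be the Laplacian of $\mathbb R^{p,q}$. If $F$ is smooth near $\Xi$ and homogeneous of degree $-\nu$, then polar coordinates in $x$ and $y$ give
$$(\Box F)|_M=\widetilde\Delta_M(F|_M),$$
where $\widetilde\Delta_M$ is the Yamabe operator of [6, §2.6]. It acts on $V_{\mathbf m}$ by $-4(m_1+\rho_1)(m_2+\rho_2)$.

If $p-q=1$ or $2$, the product (3.2.2) telescopes to
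$$\lambda_{\mathbf m}\big(-\tfrac1n\big)=(-1)^{m_1+m_2}\,\frac{(m_1+\rho_1)(m_2+\rho_2)}{\rho_1\rho_2}.$$
If $p=q$, then $\lambda_{\mathbf m}$ has a pole at $-\frac1n$ whenever $m_2\ne0$. In that case (4.4.1) forces $\Pi_{\mathbf m}(f^{\nu/n})=0$ for these $\mathbf m$. In all three cases we obtain
$$\widetilde\Delta_M\big(f^{\nu/n}\big)(x,y)=c\;h(-x,y)^{(\nu+2)/n},\qquad c=-4\rho_1\rho_2 .$$
In other words,
$$\Box R^{-\nu/2}=c\,R'^{\,-\nu/2-1}\quad\text{on }\Xi,\tag{6.3.1}$$
for a quadratic form $R'$ which is positive on $\Xi$.

Direct differentiation gives $\Box R^{-\nu/2}=R_1R^{-\nu/2-2}$, where
$$R_1=\nu(\nu+2)\Big(\sum_i\alpha_i^2x_i^2-\sum_j\beta_j^2y_j^2\Big)-\frac\nu2(\Box R)\,R .$$
Taking fourth powers in (6.3.1), we get the polynomial identity
$$R_1^4\,R'^{\,n+2}=c^4R^{\,n+6}\quad\text{on }\Xi .$$

Choose $i\ne i'$ and $j\ne j'$. We restrict this identity to the totally isotropic plane on which $x_i=y_j$, $x_{i'}=y_{j'}$, and all other coordinates vanish. There $R$ is a positive definite binary form, and so it is irreducible over $\mathbb R$. By unique factorization, $R_1$ is a constant multiple of $R$ on this plane (the multiple is zero if $c=0$). Comparing coefficients gives
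$$\alpha_i-\beta_j=\alpha_{i'}-\beta_{j'} .$$

The same equation holds with $j$ and $j'$ interchanged. Hence all $\alpha_i$ are equal, and all $\beta_j$ are equal. Therefore $f$ is constant, $A$ is a multiple of $D$, and $B=A^\circ$ is the reciprocal multiple. The converse is clear from the invariance of the measure. This completes the proof of Theorem 1.2. ∎

**6.4.** We close by locating the minimal representation in this picture. By [6, Lemma 2.6] and (3.1.1), its $K$-types for $p\equiv q\bmod4$ are the $V_{\mathbf m}$ with $m_2=-\frac{p-q}4$.

If $p=q$, formula (3.2.2) shows that $\lambda_{\mathbf m}(\frac1n)\ne0$ exactly for these $\mathbf m$. The minimal representation contains the constants, and it is the image of the normalized operator at $s=\frac1n$.

If $p-q$ is a positive multiple of $4$, the same formula shows that $\lambda_{\mathbf m}$ has a pole at $s=\frac1n$ exactly for these $\mathbf m$. The minimal representation now has no $K$-fixed vector, so it appears as a residue. It contributes the last factor of the product in Theorem 1.2 (2).
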